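# A short proof that the cyclically ordered integers are dp-minimal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tran and Walsberg proved that every cyclically ordered group $(\mathbb Z;+,C)$ is dp-minimal, and that these structures include continuum many, no two of which define the same subsets of $\mathbb Z$. We prove this from first principles. The general quantifier elimination for ordered abelian groups is replaced by a single observation about shifting a solution of two inequalities. We also give short proofs of their interdefinability criterion and their non-reduct theorem.

## 1. Introduction

"Definable" allows parameters. Two structures on the same set are *interdefinable* if they define the same relations.

A linear order $\prec$ induces a *cyclic order*: $C(x,y,z)$ holds if $x\prec y\prec z$, $y\prec z\prec x$, or $z\prec x\prec y$. Conversely, *cutting* a cyclic order at a point $a$ gives the unique linear order that induces it and has least element $a$. A cyclic order on $\mathbb Z$ is *additive* if it is invariant under translations.

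Write $\{t\}=t-\lfloor t\rfloor$. For irrational $\alpha$, let $x\prec_\alpha y$ mean $\{\alpha x\}<\{\alpha y\}$. This order induces an additive cyclic order $C_\alpha$. Put

$$\mathcal Z_\alpha=(\mathbb Z;+,C_\alpha),\qquad X_\alpha=\{k\in\mathbb Z: k\prec_\alpha 1\}.$$

Both $\prec_\alpha$ and $X_\alpha$ are definable in $\mathcal Z_\alpha$.

**Theorem** (Tran–Walsberg [TW]).

**(a)** For every additive cyclic order $C$, the structure $(\mathbb Z;+,C)$ is dp-minimal. It remains so after adding predicates for all arcs.

**(b)** There are continuum many structures $\mathcal Z_\alpha$, no two of which define the same subsets of $\mathbb Z$.

**(c)** For irrational $\alpha,\beta$, the following are equivalent:

1. $\beta\in\mathbb Q+\mathbb Q\alpha$;
2. $\mathcal Z_\alpha$ and $\mathcal Z_\beta$ are interdefinable;
3. $\mathcal Z_\alpha$ and $\mathcal Z_\beta$ define the same subsets of $\mathbb Z$;
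4. $X_\beta$ is definable in $\mathcal Z_\alpha$.

**(d)** No $\mathcal Z_\alpha$ is a reduct of $(\mathbb Z;+,<)$, or of $(\mathbb Z;+,\mid_p)$ for a prime $p$. Here $x\mid_p y$ means $v_p(x)\le v_p(y)$.

Parts (a) and (b) form the main theorem of [TW]. Result numbers below refer to the arXiv version of that paper.

### Previous proofs

Tran and Walsberg pass to a linearly ordered cover and apply a theorem of Jahnke, Simon and Walsberg [JSW, Proposition 5.1]: an ordered abelian group $H$ is dp-minimal if every $H/nH$ is finite. The proof of that theorem uses the many-sorted quantifier elimination of Cluckers and Halupczok [CH]. Farré's proof [F] uses the Gurevich–Schmitt elimination instead.

For (b) and (c), [TW] uses a second elimination theorem, due to Weispfenning [W], followed by an analysis of unary definable sets and Kronecker's theorem. The statement about arcs comes from Shelah's theorem on externally definable sets [Sh].

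In later work, Simon and Walsberg [SW] describe unary sets in dp-minimal expansions of $\mathcal Z_\alpha$, again using [JSW]. Günaydın and Özsahakyan [GÖ] eliminate quantifiers for the closely related expansions of $(\mathbb Z;+)$ by Beatty sequences.

### What is new

The contribution is the proof.

- **Parts (a) and (b) use no outside theorem.** Lemma 1 replaces both elimination theorems and Shelah's theorem. Its proof rests on the shift property (2) below. It needs no convex subgroups, no saturated models, and no distinction between dense and discrete orders.
- **Part (b) is a counting argument.** It needs neither a description of the definable sets nor Kronecker's theorem.
- **Interdefinability in (c) comes from one identity**, (4) below. Together with a count of carries, it replaces the four results [TW, 3.8–3.11].

Several ingredients are borrowed. Pairing lower bounds with upper bounds is the Fourier–Motzkin method, and splitting into residue classes goes back to Presburger. I recall the idea of naming cuts as well as cosets being sketched, for definable cuts, in Johnson's work [J]. I claim no novelty for that language or for the statement of Lemma 1. Counting types to obtain dp-minimality is standard [ADHMS]. The ordered cover is Rieger's construction. Its use here, the counting of carries, and the use of Kronecker's theorem follow [TW].

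Only parts (c) and (d) use outside results, namely the following two.

**Kronecker's theorem** [HW, Chapter XXIII]. If $1,\theta_1,\dots,\theta_d$ are linearly independent over $\mathbb Q$, then the points $(\{k\theta_1\},\dots,\{k\theta_d\})$, $k\ge1$, are dense in $[0,1]^d$. We need only $d\le2$.

**Alouf–d'Elbée** [AdE]. The structure $(\mathbb Z;+,-,0,1,\mid_p)$, with predicates for the subgroups $m\mathbb Z$, eliminates quantifiers. We use this only for the comparison with $\mid_p$ in (d).

## 2. The projection lemma

Let $H$ be an ordered abelian group such that $H/nH$ is finite for all $n\ge1$. An *upper set* is an upward closed subset of $H$, possibly $\varnothing$ or $H$. Lower sets are defined dually. A *form* is a map $\ell(y)=k_1y_1+\dots+k_dy_d$ with $k_i\in\mathbb Z$.

A *half-space* in $H^d$ is a set $\ell^{-1}(U)$, where $\ell$ is a form and $U$ is **any** upper set. A *coset* is a set $a+nH^d$ with $n\ge1$. Call a subset of $H^d$ *tame* if it is a finite Boolean combination of half-spaces and cosets.

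**Lemma 1.** If $X\subseteq H\times H^d$ is tame, then so is $\{y:\exists x\ (x,y)\in X\}$.

*Proof.* The complement of a half-space is a half-space for the opposite form. A Boolean combination of cosets is a finite union of cosets, since each $H/nH$ is finite. Projection commutes with unions, so we may assume that $X$ is the intersection of one coset with finitely many half-spaces.

The coset imposes a condition $x\in a+nH$ and a condition on $y$. Substituting $a+nx$ for $x$ removes the former, turns half-spaces into half-spaces, and leaves the projection unchanged. Conditions not involving $x$ can be moved outside the quantifier. The remaining conditions are of two kinds:

$$px+s(y)\in U,\qquad -qx+t(y)\in V. \tag{1}$$

Here $p,q$ are positive integers, $s,t$ are forms, and $U,V$ are upper sets. By adding the trivial conditions $\pm x\in H$, we may assume that both kinds occur.

For fixed $y$, the conditions of the first kind define upper sets, which are nested. Those of the second kind define lower sets, which are also nested. So the system has a solution if and only if every pair (1) has a solution. It therefore suffices to show that the set $P$ of those $y$ for which a single pair (1) is solvable is tame.

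Put $\ell=qs+pt$. Replacing $(x,y)$ by $(x-s(z),\,y+pz)$ leaves the first expression in (1) unchanged and adds $\ell(z)$ to the second. Hence

$$y\in P\ \text{ and }\ \ell(z)\ge0\quad\Longrightarrow\quad y+pz\in P. \tag{2}$$

Let $K$ be one of the finitely many cosets of $pH^d$. By (2), if $y\in P\cap K$, $y'\in K$ and $\ell(y')\ge\ell(y)$, then $y'\in P$. Thus

$$P\cap K=\ell^{-1}(W)\cap K,$$

where $W$ is the upward closure of $\ell(P\cap K)$. So $P$ is tame. ∎

Let $H^\#$ be $(H;+,<)$ with a predicate for every upper set. Atomic formulas with parameters define tame sets. By Lemma 1 and induction on formulas, **every set definable in $H^\#$ is tame.**

Recall the definition of dp-minimality, in its finite form. A structure fails to be dp-minimal exactly when there are formulas $\varphi(x;y)$ and $\psi(x;z)$, with $x$ a single variable, such that for every $m$ there are tuples $b_i,c_j$ and elements $a_{ij}$ satisfying

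$$\varphi(a_{ij};b_k)\iff k=i,\qquad \psi(a_{ij};c_k)\iff k=j\qquad(1\le i,j,k\le m). \tag{3}$$

**Corollary 2.** $H^\#$ is dp-minimal.

*Proof.* Write $\varphi$ and $\psi$ as Boolean combinations of cosets with a common modulus $n$ and of $r$ half-spaces in total. After substituting the $b_k$ and $c_k$, these half-spaces give at most $rm$ upper or lower sets. They cut $H$ into at most $rm+1$ convex pieces.

Two elements in the same piece and the same coset of $nH$ satisfy the same formulas $\varphi(x;b_k)$ and $\psi(x;c_k)$. So (3) forces

$$m^2\le (rm+1)\,|H/nH|,$$

which fails for large $m$. ∎

## 3. The main theorem

### Proof of (a)

Let $\prec$ be the order obtained by cutting $C$ at $0$. We construct an ordered group $H\cong\mathbb Z^2$, an element $u>0$, and a homomorphism $\pi:H\to\mathbb Z$ with kernel $\mathbb Zu$, such that $\pi$ restricts to an order isomorphism

$$[0,u)\longrightarrow(\mathbb Z,\prec).$$

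For $C=C_\alpha$, take $H=\mathbb Z+\mathbb Z\alpha\subseteq\mathbb R$, $u=1$, and $\pi(i+j\alpha)=j$.

For general $C$, let $L=(\mathbb Z,<)\times(\mathbb Z,\prec)$, ordered lexicographically. Define

$$T(i,x)=(i+1,x),\qquad S(i,x)=\begin{cases}(i+1,\,x+1)&\text{if }x+1\prec1,\\ (i,\,x+1)&\text{otherwise.}\end{cases}$$

Translation by $1$ carries the order cut at $0$ to the order cut at $1$. The latter is obtained from $\prec$ by moving the initial segment $\{y:y\prec1\}$ to the end. So $S$ maps each block $[(i,0),(i+1,0))$ increasingly onto $[(i,1),(i+1,1))$. Hence $S$ and $T$ are commuting order automorphisms of $L$.

The map $(i,j)\mapsto T^iS^j(0,0)$ is a bijection $\mathbb Z^2\to L$, because $S^j(0,0)$ has second coordinate $j$. Pull the order of $L$ back to $H=\mathbb Z^2$. Translations of $H$ correspond to the maps $T^iS^j$, so $H$ is an ordered group. Then $u=(1,0)$ and $\pi(i,j)=j$ are as required.

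Now identify $\mathbb Z$ with $[0,u)$ through $\pi$. The graph of addition becomes the relation "$a+b=c$ or $a+b=c+u$". The relation $C$ becomes the cyclic order induced by $<$. Each arc becomes a convex subset of $[0,u)$ or the complement of one. All of these are definable in $H^\#$.

Any configuration (3) in $(\mathbb Z;+,C)$, with all arcs named, would therefore give one in $H^\#$. Since $|H/nH|=n^2$, Corollary 2 rules this out. ∎

### Proof of (b)

Let $\alpha\in(0,1)$ be irrational. The indicator function of $X_\alpha$ is $k\mapsto\lfloor\alpha k\rfloor-\lfloor\alpha(k-1)\rfloor$, so

$$|X_\alpha\cap[1,m]|=\lfloor\alpha m\rfloor\qquad(m\ge1).$$

Thus $X_\alpha$ determines $\alpha$.

The structure $\mathcal Z_\alpha$ defines only countably many sets, so it defines $X_\beta$ for only countably many irrational $\beta\in(0,1)$. Hence the equivalence relation "$\mathcal Z_\alpha$ and $\mathcal Z_\beta$ define the same subsets of $\mathbb Z$" has countable classes on $(0,1)\setminus\mathbb Q$. It therefore has continuum many classes. Choose one $\alpha$ from each. ∎

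This completes the proof of the main theorem.

## 4. Comparing the structures

### Proof of (c)

The implications 2 ⇒ 3 ⇒ 4 are immediate.

**1 ⇒ 2.** Since $\alpha$ and $\beta$ are irrational, condition 1 is symmetric. So it suffices to define $\prec_\beta$ in $\mathcal Z_\alpha$. Write $N\beta=a\alpha+b$ with $a,b,N\in\mathbb Z$ and $N\ge1$. From $N\{\beta x\}=\alpha ax+bx-N\lfloor\beta x\rfloor$ we get

$$N\{\beta x\}=j(x)+\{\alpha ax\}, \tag{4}$$

where $j(x)\in\{0,\dots,N-1\}$ is the residue of $\lfloor\alpha ax\rfloor+bx$ modulo $N$. Hence

$$x\prec_\beta y\iff j(x)<j(y)\ \text{ or }\ \bigl(j(x)=j(y)\text{ and }ax\prec_\alpha ay\bigr).$$

It remains to show that the fibres of $w\mapsto\lfloor\alpha w\rfloor \bmod N$ are definable in $\mathcal Z_\alpha$. The carry $\lfloor\alpha(v+z)\rfloor-\lfloor\alpha v\rfloor-\lfloor\alpha z\rfloor$ is $1$ if $v+z\prec_\alpha v$, and $0$ otherwise. Write $w=r+Nz$ with $0\le r<N$. Adding $z$ to $r$ a total of $N$ times gives

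$$\lfloor\alpha w\rfloor\equiv\lfloor\alpha r\rfloor+\bigl|\{\,0\le i<N:\ r+(i+1)z\prec_\alpha r+iz\,\}\bigr|\pmod N.$$

There are only $N$ values of $r$, and each involves only $N$ comparisons. So the fibres are definable.

**4 ⇒ 1.** Use the cover $H=\mathbb Z+\mathbb Z\alpha$, in which $k\in\mathbb Z$ is identified with $\{\alpha k\}$. If $X_\beta$ is definable in $\mathcal Z_\alpha$, then its image $Y\subseteq H$ is tame. So $Y$ is a Boolean combination of finitely many upper sets and cosets of $nH$, for some $n\ge1$.

For small $\varepsilon\in(0,1)$, each of these upper sets either contains $H\cap(0,\varepsilon)$ or misses it. Hence $Y$ either contains $nH\cap(0,\varepsilon)$ or misses it.

If $0<\{\alpha k\}<\varepsilon/n$, then $\{\alpha nk\}=n\{\alpha k\}$ lies in $nH\cap(0,\varepsilon)$. So the statement $nk\in X_\beta$, that is, $\{n\beta k\}<\{\beta\}$, has the same truth value for all such $k$. The points $(\{\alpha k\},\{n\beta k\})$ are therefore not dense in the unit square. By Kronecker's theorem, $1,\alpha,n\beta$ are linearly dependent over $\mathbb Q$. As $\alpha$ is irrational, $\beta\in\mathbb Q+\mathbb Q\alpha$. ∎

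### Proof of (d)

By Kronecker's theorem for $N\alpha$, every progression $\{a+Nk:k\ge1\}$ with $N\ge1$ meets both $X_\alpha$ and its complement. It suffices to show that, in each comparison structure, every formula in one variable has constant truth value on some such progression.

For $(\mathbb Z;+,<)$, apply Section 2 with $H=\mathbb Z$. A tame subset of $\mathbb Z$ is eventually periodic.

For $(\mathbb Z;+,\mid_p)$, by [AdE] the formula is a Boolean combination of conditions

$$t(x)=0,\qquad t(x)\in m\mathbb Z,\qquad v_p(s(x))\le v_p(t(x)),$$

where $s,t$ are affine with integer coefficients and $m\ge1$. Choose an integer $a$ that is not a root of any nonzero term occurring. Choose $N\ge1$ divisible by all the moduli $m$, with $v_p(N)>v_p(t(a))$ for every nonzero term $t$ occurring. Then each condition has constant truth value on $a+N\mathbb Z$. ∎

## 5. Two remarks

**Unary sets.** The description of unary definable sets in [TW, Theorem 3.4] also follows. A tame subset of $[0,u)$ is a finite union of sets $I\cap(a+nH)$ with $I\subseteq[0,u)$ convex. Such a set equals $a+nJ$, where $J=\{h:a+nh\in I\}$ is convex. Applying $\pi$ shows that every definable subset of $(\mathbb Z;+,C)$ is a finite union of sets $k+nA$, with $A=\pi(J)$ an arc.

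**No classification of cyclic orders is used.** This matters because the list in Proposition 2.5 of the arXiv version of [TW] is incomplete. That list consists of the $C_\alpha$ and the two cyclic orders induced by $<$ and $>$. As $\alpha$ decreases to $1/2$, the orders $\prec_\alpha$ converge pointwise to

$$0,2,4,\dots\qquad\dots,-3,-1,1,3,\dots\qquad\dots,-4,-2.$$

The induced cyclic order is additive, being a pointwise limit of additive ones. In it $0$ has immediate successor $2$, so it is not on the list. The proof of (a) above covers such orders, as does the dp-minimality proof in [TW].
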